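\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\Om}{\Omega}

\begin{document}
\title[Multivariable Al-Salam--Carlitz and $q$-Meixner functions]{Orthogonality relations for multivariable Al-Salam--Carlitz and $q$-Meixner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit orthogonal basis for the $L^2$-space of a bilateral $q$-Selberg weight in $N$ variables, and we compute all norms. The basis consists of multivariable Al-Salam--Carlitz II or $q$-Meixner polynomials, together with $N$ further families of eigenfunctions of a $q$-difference operator of Macdonald type. The result holds for all $q,t\in(0,1)$ and all parameters for which the weight is positive. For $N=1$ it reduces to theorems of Groenevelt and of Groenevelt and Koelink.
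\end{abstract}

\maketitle

\section{Introduction}
Let $z_-<0<z_+$. Askey's $q$-beta integral \cite{Ask} evaluates the Jackson integral over $z_-q^\Z\cup z_+q^\Z$ of
\begin{equation}\label{eq:b}
\frac{(bx;q)_\infty}{(cx,dx;q)_\infty},\qquad b\in\{0\}\cup z_+^{-1}q^\Z .
\end{equation}
This weight has unbounded support and moments of all orders. Its orthogonal polynomials are Al-Salam--Carlitz polynomials of type II if $b=0$, and $q$-Meixner polynomials if $b\neq0$. They are not dense in the $L^2$-space. Groenevelt \cite{Gr} for $b=0$, and Groenevelt and Koelink \cite{GK} for $b\ne0$, completed them to an orthogonal basis labeled by $q^\N\cup(cdz_-z_+)^{-1}q^\Z$. We extend both theorems to any number of variables and any value $t\in(0,1)$ of Macdonald's parameter.

Fix $N\geq1$ and $q,t\in(0,1)$, and write $t=q^\tau$ and $\N=\{0,1,\dots\}$. For a vector $x=(x_1,\dots,x_N)$ we put
\[
(x)_\infty=\prod_{i=1}^N(x_i;q)_\infty,\qquad \te(x)=(x)_\infty(q/x)_\infty,
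\]
where $1/x$ is taken coordinatewise. Several arguments denote a product. We write $t^\de=(1,t,\dots,t^{N-1})$, and $e_r$ is the $r$th elementary symmetric polynomial.

The lattice $\Om=\Om(z_-,z_+)$ is the union of $N+1$ \emph{sectors}. Sector $k\in\{0,\dots,N\}$ consists of the points $x\in\R^N$ with
\[
x_i=\begin{cases}z_+t^{i-1}q^{n_i},&i\le k,\\ z_-t^{N-i}q^{n_i},&i>k,\end{cases}
\qquad n\in\Z^N,\quad n_1\le\dots\le n_k,\quad n_{k+1}\ge\dots\ge n_N .
\]
The point with $n=0$ is the \emph{corner} of the sector. On sector $k$ we define
\[
V(x)=(1-q)^N|e_N(x)|\prod_{i<j,\ i\le k}\rho(x_i,x_j)\prod_{k<i<j}\chi_{ij}\,\rho(x_j,x_i),
\]
where
\[
\rho(x,y)=|x-y|\,|x|^{2\tau-1}\frac{(qy/tx;q)_\infty}{(ty/x;q)_\infty},\qquad
\chi_{ij}=\frac{\rho(z_+t^{i-1},z_-t^{N-j})}{\rho(z_-t^{N-j},z_+t^{i-1})}.
\]
This is the usual $q$-analog of the measure $\prod_{i<j}|x_i-x_j|^{2\tau}dx$, see \cite{St,Ol}. For $b$ as in \eqref{eq:b} and $c,d\in\C^*$ let
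\[
\Om_b=\{x\in\Om\mid bx_1<1\},\qquad w(x)=\frac{(bx)_\infty}{(cx,dx)_\infty},\qquad \mathcal H=\ell^2(\Om_b,wV).
\]
Our only assumption is that $0<w<\infty$ on $\Om_b$. It implies $cd>0$, see \S\ref{ssec:L}.

The basis is labeled by a lattice of the same kind,
\[
\mathcal S=\{\ga\in\Om(\zeta,1)\mid \ga_1\le1\},\qquad \zeta=\frac{qt^{1-N}}{cdz_-z_+}<0 .
\]
Let $\widehat V$ be the function $V$ of $\Om(\zeta,1)$. The function $\Pi(u)=\te(z_+u)/(b/u)_\infty$ is holomorphic on $(\C^*)^N$, and we set
\[
\omega(\ga)=\frac{(q\ga)_\infty\widehat V(\ga)}{\Pi(c\ga)\Pi(d\ga)},\qquad
B=V(z_+t^\de)\,\frac{(qt^\de)_\infty\,\te(z_-t^{-\de}/z_+,\ cdz_-z_+t^{N-1}t^\de)}{\te(cz_-t^\de,dz_-t^\de)\,\Pi(ct^\de)\Pi(dt^\de)}.
\]

\begin{thm}\label{thm:main}
Assume that $0<w<\infty$ on $\Om_b$. The functions $Q_\ga$, $\ga\in\mathcal S$, defined by \eqref{eq:Q} are real-valued and symmetric in $c$ and $d$. They have the following properties.
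\begin{enumerate}[(i)]
\item They form an orthogonal basis for $\mathcal H$, and
\[
\sum_{x\in\Om_b}Q_\ga(x)Q_{\ga'}(x)\,w(x)V(x)=\de_{\ga\ga'}\,B\,\frac{\omega(t^\de)}{\omega(\ga)}.
\]
\item The $q$-difference operator $(L,\mathcal D)$ of \S\ref{ssec:L} is essentially self-adjoint, $Q_\ga\in\mathcal D$, and
\[
LQ_\ga=\big(e_1(\ga)-e_1(t^\de)\big)Q_\ga .
\]
\item The $Q_\ga$ with all $\ga_i>0$ form a basis for the symmetric polynomials, and $Q_{t^\de}=1$. For $b=0$ they are explicit multiples of the multivariable Al-Salam--Carlitz II polynomials of \cite{BF}.
\end{enumerate}
\end{thm}

So the polynomials fill one sector of $\mathcal S$, and the other $N$ sectors give a basis for their orthogonal complement. For $N=1$ and $b=0$, part (i) is the main theorem of \cite{Gr}. Proposition \ref{prop:series} gives the $N$-variable form of the ${}_1\varphi_1$-series found there. For $N=1$ and $b\neq0$ we recover the main theorem of \cite{GK}. The case $t=q$ can be deduced from $N=1$ by taking determinants, but that argument does not apply to other values of $t$.

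Several parts of the polynomial theory are known. Baker and Forrester \cite{BF} introduced the multivariable Al-Salam--Carlitz polynomials and their eigenoperator. For integer $\tau$ they gave orthogonality relations, which for type II are on a one-sided lattice. Stokman \cite{St} proved orthogonality of the multivariable big $q$-Jacobi polynomials on a bounded two-sided lattice for all $t$; see also Olshanski \cite{Ol}. The total mass $B$ is a degenerate case of the bilateral $q$-Selberg integrals in \cite{TV,IF}. Van Diejen and Emsiz \cite{vDE} diagonalized a related operator on a one-sided lattice, with continuous spectrum. We know of no earlier description of the complement of the polynomials in $\mathcal H$ for $N\ge2$.

The spectral analysis in \cite{Gr,GK} uses the Green kernel of an ordinary $q$-difference operator. We do not compute a resolvent. Instead we construct two unitary $q$-Bessel transforms in $N$ variables, and compose one with the inverse of the other. In one variable these transforms go back to Koornwinder and Swarttouw \cite{KS} and to Ciccoli, Koelink and Koornwinder \cite{CKK}, and so does the idea of reaching them as limits of polynomial systems.

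Section \ref{sec:F} contains difference equations and a growth estimate for Macdonald's kernel ${}_0\F_0$. In Section \ref{sec:Bessel} we obtain the $q$-Bessel transforms. In Section \ref{sec:main} we define $L$ and $Q_\ga$ and prove Theorem \ref{thm:main}.

\section{The ${}_0\F_0$-function}\label{sec:F}
The letters $C$ and $K$ denote constants that may change from line to line, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. The Euclidean norm is $\|\cdot\|$, and $|\mu|=\sum\mu_i$ for $\mu\in\Z^N$. All estimates are locally uniform in $t$ and $z_\pm$. When these parameters vary, the labels $(k,n)$ of lattice points are kept fixed. We freely use $\te(qx;q)=-x^{-1}\te(x;q)$ and $\te(q/x;q)=\te(x;q)$, where $\te(x;q)=(x,q/x;q)_\infty$.

We recall some facts from \cite[Ch.~VI]{Mac}. Let $\Lambda=\{\mu\in\Z^N\mid\mu_1\ge\dots\ge\mu_N\}$, let $\Lambda^+\subset\Lambda$ be the set of partitions, and put $\xi(\mu)=(q^{\mu_i}t^{N-i})_{i=1}^N$. The monic Macdonald Laurent polynomials $P_\mu$, $\mu\in\Lambda$, have real coefficients, are triangular in the dominance order, and satisfy $P_{\mu+(1^N)}=e_NP_\mu$. They are orthogonal on the unit torus for the probability measure with density proportional to $\prod_{i\ne j}(u_i/u_j;q)_\infty/(tu_i/u_j;q)_\infty$. Let $p_\mu$ be $P_\mu$ divided by its norm. Then $p_\mu(1/u)=p_{\mu^*}(u)$, where $\mu^*=(-\mu_N,\dots,-\mu_1)$.

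The density is $\asymp\prod_{i<j}|u_i-u_j|^2$. Expanding in Schur functions, we see that the maximum of $|p_\mu|$ on the torus grows at most polynomially in $\mu$. If $g=\sum g_\nu u^\nu$ is symmetric and holomorphic on $(\C^*)^N$, its coefficient $[p_\mu]g$ in the basis $(p_\mu)$ satisfies
\begin{equation}\label{eq:coef}
\big|[p_\mu]g\big|\le\sum_{\nu\in\Z^N,\ \|\nu\|\ge\|\mu\|}|g_\nu|.
\end{equation}
Indeed, the symmetric monomial $m_\nu$ is orthogonal to $p_\mu$ unless $\nu$ dominates $\mu$, and then $\|\nu\|\ge\|\mu\|$.

For $I\subset\{1,\dots,N\}$ let $T_I$ multiply the coordinates $x_i$, $i\in I$, by $q$. Put
\[
A_I(x)=t^{\binom{|I|}2}\prod_{i\in I,\ j\notin I}\frac{tx_i-x_j}{x_i-x_j},\qquad
D_r=\sum_{|I|=r}A_IT_I,\qquad D^{(m)}=\sum_ix_i^mA_iT_i,\qquad D=D_1 .
\]
A bar over a coefficient or an operator means that $(q,t)$ is replaced by $(q^{-1},t^{-1})$. We have
\[
D_rp_\mu=e_r(\xi(\mu))\,p_\mu,\qquad \bar D_rp_\mu=e_r(1/\xi(\mu))\,p_\mu .
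\]
For a symmetric polynomial $p$, the operator $p(Y)$ is obtained by writing $p$ in terms of the $e_r$ and replacing $e_r$ by $D_r$. Using $\bar D_r$ gives $p(\bar Y)$. For a symmetric power series we sum over the homogeneous components.

Let $e_{-1}=\sum1/x_i$, and let $\eps_i$ be the $i$th unit vector. Multiplication by $e_r(x)$ and by $e_r(1/x)$ have transposed matrices in the basis $(p_\mu)$. The Pieri rule gives $e_{-1}p_\mu=\sum_i\psi_i(\mu)p_{\mu-\eps_i}$, summed over the $i$ with $\mu-\eps_i\in\Lambda$, where $\psi_i(\mu)=\psi_i(\mu+(1^N))>0$. Define $\partial=e_{-1}-D^{(-1)}$. From $[D,e_{-1}]=(q^{-1}-1)D^{(-1)}$ and its barred version we get, with $\xi=\xi(\mu)$,
\begin{equation}\label{eq:lower}
\partial p_\mu=\sum_i(1-\xi_i)\psi_i(\mu)p_{\mu-\eps_i},\qquad
\bar\partial p_\mu=\sum_i(1-1/\xi_i)\psi_i(\mu)p_{\mu-\eps_i}.
\end{equation}
In particular $\partial1=\bar\partial1=0$. We also need
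\begin{equation}\label{eq:Delta}
\Delta:=\frac q{1-q}[\bar\partial,\partial]=\sum_i\frac1{x_i^2}\Big(A_i(T_i-1)+q\bar A_i(T_i^{-1}-1)\Big).
\end{equation}
In the commutator the terms $T_iT_j^{-1}$, $i\neq j$, cancel because they cancel in $[\bar D,D]=0$. The term without shifts is determined by $\Delta1=0$. Finally, let
\[
\partial(s)=\sum_IA_I\prod_{i\in I}\frac s{x_i}\prod_{i\notin I}\Big(1-\frac s{x_i}\Big)T_I=\sum_{r=0}^N(-s)^r\partial_r ,
\]
so that $\partial_1=\partial$ and $\partial_N=e_N^{-1}\sum_r(-1)^rD_r$. Operators of this type appear in \cite{Kn}, and the next lemma is a relative of the five-term relation of \cite{GM}.

\begin{lemma}\label{lem:conj}
In the algebra of formal power series in $T_1,\dots,T_N$ with rational coefficients,
\[
\partial(s)\,(qY)_\infty=(qY)_\infty\prod_i(1-s/x_i).
\]
\end{lemma}
\begin{proof}
A $q$-difference operator is determined by its action on the $p_\mu$. From \eqref{eq:lower} and $\partial_Np_\mu=\prod_i(1-\xi_i)\,p_{\mu-(1^N)}$ we therefore find
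\[
\partial\,(qY)_\infty=(qY)_\infty\,e_{-1},\qquad \partial_N\partial=\partial\partial_N,\qquad \partial_ND=qD\partial_N,
\]
the first identity degree by degree. The definitions give
\[
\partial(s)=(-s)^N(qx/s)_\infty^{-1}\,\partial_N\,(x/s)_\infty,\qquad (\alpha x)_\infty\,\partial\,(\alpha x)_\infty^{-1}=\partial+\alpha D .
\]
It follows that $\partial(s)$ commutes with $\partial$. Hence $(qY)_\infty^{-1}\partial(s)(qY)_\infty$ commutes with $e_{-1}$. It is therefore equal to its term of degree zero, which is $\prod_i(1-s/x_i)$.
\end{proof}

Put $\beta_\mu=(q\xi(\mu))_\infty$. This vanishes for $\mu\notin\Lambda^+$, and $\beta_0=(qt^\de)_\infty\le\beta_\la\le1$ for $\la\in\Lambda^+$. We define
\[
\F(x;u)=\sum_{\la\in\Lambda^+}\frac{\beta_\la}{\beta_0}\,p_\la(x)p_\la(u),\qquad \max_{i,j}|x_iu_j|<1 .
\]
By the norm formula for $P_\la$ this is the series ${}_0\F_0$ of Macdonald and Lassalle, see \cite{BF}. Versions of the following rules are also in \cite[\S3]{BF}.

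\begin{lemma}\label{lem:dict}
Each operator in the first row, acting on $\F$ in $x$, has the same effect as the operator below it acting in $u$. The same holds with $x$ and $u$ interchanged.
\[
\begin{array}{ccccc}
\partial(s)&D&\bar D&\bar\partial&\Delta\\[2pt]
\prod_j(1-su_j)&\quad D\quad&\quad\bar D\quad&\ -q^{-1}\bar D^{(1)}\ &\ q^{-1}\bar D^{(2)}
\end{array}
\]
\end{lemma}
\begin{proof}
The first column follows from Lemma \ref{lem:conj} and $(qY)_\infty p_\mu=\beta_\mu p_\mu$, by transposing the matrix of $\prod_i(1-s/x_i)$. The next two are clear. For the fourth, $[\bar D,e_1]=(q^{-1}-1)\bar D^{(1)}$ shows that the coefficient of $p_\mu$ in $\bar D^{(1)}p_{\mu-\eps_i}$ is $q\psi_i(\mu)/\xi_i$. Now use \eqref{eq:lower} and $\beta_{\mu-\eps_i}=(1-\xi_i)\beta_\mu$. The last column follows from the first and fourth, since $[\bar D^{(1)},e_1]=(q^{-1}-1)\bar D^{(2)}$.
\end{proof}

Setting $s=x_k$ in the first column gives
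\begin{equation}\label{eq:rec}
\prod_j(1-x_ku_j)\,\F(x;u)=\sum_{I\ni k}c_I(x)\F(T_Ix;u),\qquad
c_I=A_I\prod_{i\in I}\frac{x_k}{x_i}\prod_{i\notin I}\Big(1-\frac{x_k}{x_i}\Big).
\end{equation}
For $x=rt^\de$ and $k=1$ only $I=\{1,\dots,N\}$ contributes, with $c_I=1$. Hence
\begin{equation}\label{eq:Euler}
\F(rt^\de;u)=1/(ru)_\infty .
\end{equation}

Let $E(x)=\prod_i(-|x_i|;q)_\infty$. We use three elementary estimates. If $\max(1,|x_i|)\asymp q^{-n_i}$ with $n\in\N^N$, then $E(x)$ equals $q^{-\|n\|^2/2}$ up to a factor $C^{1+|n|}$. Consequently $E(\alpha x)$ and $E(x)$ agree up to a factor $C(1+\|x\|)^K$, for fixed $\alpha\neq0$. Finally, $|(x)_\infty|\asymp E(x)$ as long as all $|1-q^lx_i|$, $l\in\N$, are bounded away from zero.

\begin{lemma}\label{lem:growth}
The function $\widetilde\F(x;u)=\prod_{i,j}(x_iu_j;q)_\infty\,\F(x;u)$ is entire on $\C^{2N}$. If $u$ stays in a compact subset of $(\C^*)^N$ and all $|1-q^lx_iu_j|$, $l\in\N$, are bounded away from zero, then
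\begin{equation}\label{eq:growth}
|\F(x;u)|\le C(1+\|x\|)^K/E(x).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:rec},
\begin{equation}\label{eq:rec2}
\widetilde\F(x;u)=\sum_{I\ni k}c_I(x)\prod_{i\in I\setminus\{k\}}\prod_j(1-x_iu_j)\ \widetilde\F(T_Ix;u).
\end{equation}
Suppose $\widetilde\F$ is holomorphic on a polydisc centered at $0$ in $\C^{2N}$. The right hand side continues it to the polydisc whose radius in $x_k$ is $1/q$ times as large, with at most simple poles along $x_i=0$ and $x_i=x_j$. The residues vanish near the origin, hence identically. Repeating this for all $k$, with arbitrarily large radii in $u$, shows that $\widetilde\F$ is entire.

Choose distinct $r_1,\dots,r_N\in(1,1/q)$. For $n\in\N^N$ let $m(n)$ be the maximum of $|\widetilde\F|$ for $|x_i|\le r_iq^{-n_i}$ and $u$ in the compact set. It is attained at a point with $|x_i|=r_iq^{-n_i}$ for all $i$, and the $A_I$ are uniformly bounded at such points. Let $n\ne0$ and take $k$ with $|x_k|$ maximal, so that $n_k\geq1$. Then $|c_I|\le C|x_k|^{N-1}\prod_{i\ne k}|x_i|^{-1}$, and \eqref{eq:rec2} gives
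\[
m(n)\le C\max_{I\ni k}\ m(n^I)\prod_{i\in I}q^{-(N-1)n_i},
\]
where $n^I$ is obtained by lowering the nonzero $n_i$, $i\in I$, by one. By induction $m(n)\le C^{1+|n|}q^{-(N-1)\|n\|^2/2}$. Thus $|\widetilde\F|\le C(1+\|x\|)^KE(x)^{N-1}$, and division by $\prod_j(u_jx)_\infty$ gives \eqref{eq:growth}.
\end{proof}

We call a torus $\{|u_j|=r_j,\ 1\le j\le N\}$ \emph{regular} if $r_j|z_\pm|t^l\notin q^\Z$ for all $j$ and $0\le l<N$. The estimate \eqref{eq:growth} holds for $x\in\Om$ and $u$ on a regular torus.

\section{Orthogonality relations for $q$-Bessel functions}\label{sec:Bessel}

\subsection{Summation by parts}
We have $\rho(qx,qy)=t^2\rho(x,y)$ and
\[
\frac{\rho(x,qy)}{\rho(x,y)}=\frac{\rho(qy,x)}{\rho(y,x)}=\frac{(x-qy)(x-ty)}{(x-y)(x-qy/t)} .
\]
So $\rho(x,y)/\rho(y,x)$ is $q$-periodic in each variable, and $\rho(x_i,x_j)=\chi_{ij}\rho(x_j,x_i)$ for $x\in\Om$ with $x_i>0>x_j$. It follows that
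\begin{gather}
q^{|I|}V(x)A_I(x)=V(T_Ix)\bar A_I(T_Ix),\qquad x,\,T_Ix\in\Om,\label{eq:balance}\\
V(x)\asymp|e_N(x)|\prod_{i<j}\max(|x_i|,|x_j|)^{2\tau}.\label{eq:Vsize}
\end{gather}
The coefficients $A_I$ and $\bar A_I$ are bounded on $\Om$. They vanish at $x$ exactly when $T_Ix$, respectively $T_I^{-1}x$, is not in $\Om$. So the operators of Section \ref{sec:F} act on functions on $\Om$, compatibly with the restriction of symmetric functions. The identities between them remain valid, since symmetric polynomials take arbitrary values on finite subsets of $\Om$.

Write $(f,h)=\sum_{x\in\Om}f(x)h(x)V(x)$. By \eqref{eq:balance} and \eqref{eq:Vsize}, the $D_r$ and $\bar D_r$ are commuting bounded operators on $\ell^2(\Om,V)$, and
\begin{equation}\label{eq:Dadj}
(D_rf,h)=q^{-r}(f,\bar D_rh).
\end{equation}
The corresponding formula for $\partial(s)$ depends on a cancellation between neighboring sectors.

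By a \emph{tempered} function we mean a symmetric smooth function on $\R^N$ each of whose derivatives grows at most polynomially. Schwartz functions are also taken to be symmetric. Write $e_N\partial(s)=\sum_rG_r$, with
\[
G_r=s^r\sum_{|I|=r}A_I\prod_{i\notin I}(x_i-s)\,T_I .
\]
The operators $D_r$ and $G_r$ preserve both classes, because they produce an antisymmetric function divided by the Vandermonde determinant. So does $\partial(s)$, because at $x_i=0$ the terms $I$ and $I\cup\{i\}$ of $\sum_rG_r$ cancel. The same holds for the barred operators.

\begin{lemma}\label{lem:parts}
If one of $f,h$ is a Schwartz function and the other is tempered, then \eqref{eq:Dadj} holds and
\[
(\partial(s)f,h)=(f,\bar\partial(s)h).
\]
\end{lemma}
\begin{proof}
Equation \eqref{eq:Dadj} is a rearrangement of absolutely convergent sums. For a Schwartz function $F$ and $0<\alpha\le1$ the sum
\[
S_\alpha(F)=\sum_{x\in\Om}F(x)\,|e_N(x)|^\alpha\,\frac{V(x)}{e_N(x)}
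\]
also converges absolutely, and \eqref{eq:balance} gives $S_\alpha(h\,G_rf)=q^{-r\alpha}S_\alpha(f\,\bar G_rh)$. Summing over $r$ and letting $\alpha\downarrow0$ proves the lemma, provided that $S_\alpha(F)$ stays bounded for every $F$.

The terms with all $|x_i|\ge1$ have a bounded sum. Group the others by the index $k$ of the first coordinate of least modulus and by the vector $x'$ of remaining coordinates. Let $m$ be the minimum of $1$ and the $|x_j|$, $j\ne k$. Within a group $x_k$ runs through $\eta_+q^\N\cup-\eta_-q^\N$, with $\eta_\pm\asymp m$. By the choice of the $\chi_{ij}$, the factors of $V$ that involve $x_k$ and another coordinate are
\[
\prod_{i<k}\rho(x_i,x_k)\prod_{j>k}\chi_{kj}\,\rho(x_j,x_k)
\]
for both signs of $x_k$. Hence $V(x)/|e_N(x)|=V'(x')\big(1+O(|x_k|/m)\big)$, where $V'$ does not depend on that sign. Since
\[
\sum_{x_k}\operatorname{sgn}(x_k)|x_k|^\alpha=\frac{\eta_+^\alpha-\eta_-^\alpha}{1-q^\alpha}=O(1),\qquad \sum_{x_k}\frac{|x_k|}m=O(1),
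\]
the group contributes $O\big(V'(x')(1+\|x'\|)^{-l}\big)$ for every $l$, uniformly in $\alpha$. By \eqref{eq:Vsize} we have $V'(x')\le C(1+\|x'\|)^K\prod_{j\neq k}|x_j|^{2\tau}$, so the sum over $x'$ converges.
\end{proof}

\subsection{The $q$-Bessel functions}
Let $b$ be as in \eqref{eq:b} and $a\in\{0\}\cup z_-^{-1}q^\Z$, with $a=0$ if $b=0$. The weight $W=(ax,bx)_\infty V$ is positive on $\Om_{a,b}=\{x\in\Om\mid ax_N<1,\ bx_1<1\}$ and zero on the rest of $\Om$. Put
\[
g_u(x)=\frac{\te(z_-u,z_+u)}{(a/u,b/u)_\infty}\,\F(x;u)
\]
and
\[
Z=V(z_+t^\de)\,\te(z_-t^{-\de}/z_+),\qquad
\sigma_\mu=\prod_iq^{\mu_i(\mu_i-1)/2}t^{(N-i)\mu_i},\qquad
h_\mu=Z\,(-z_-z_+)^{|\mu|}\sigma_\mu .
\]
Note that $h_\mu$ equals $q^{\|\mu\|^2/2}$ up to a factor $C^{1+\|\mu\|}$. Let $1_y$ be the indicator function of $y\in\Om$, and put $f_y=(qY)_\infty1_y$. This is a locally finite sum. It is supported on the points $(q^{-m_i}y_i)_i$ of $\Om$ with $m\in\N^N$, and $f_y(y)=1$.

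\begin{thm}\label{thm:Bessel}
\leavevmode
\begin{enumerate}[(i)]
\item For $x\in\Om_{a,b}$ the function $u\mapsto g_u(x)$ is holomorphic on $(\C^*)^N$. Its coefficients $J_\mu(x)=[p_\mu]g_u(x)$ are real, and
\[
\sum_xJ_\mu(x)J_\nu(x)W(x)=\de_{\mu\nu}\,h_\mu\,\big(abz_-z_+\xi(\mu)/q\big)_\infty .
\]
\item The nonzero $J_\mu$ form an orthogonal basis for $\ell^2(\Om_{a,b},W)$.
\item For $y\in\Om_{a,b}$ we have $g_{1/y}=\Gamma(y)f_y/W(y)$ on $\Om_{a,b}$, where
\[
\Gamma(y)=\beta_0Z\,\frac{\te(sy,\ sz_-z_+t^{N-1}/y)}{\te(sz_-t^\de,sz_+t^\de)}
\]
for any $s$ that makes the denominator nonzero.
\item If $a=0\neq b$, then $|J_\mu(x)|\le C^{1+\|\mu\|}q^{\|\mu\|^2/2}$ for fixed $x$.
\end{enumerate}
\end{thm}

By (i), the series $g_u=\sum_\mu J_\mu p_\mu(u)$ converges in norm for all $u\in(\C^*)^N$. For $ab\ne0$ the $J_\mu$ are the Al-Salam--Carlitz I polynomials, whose orthogonality is known \cite{BF,St}. We include that case in the proof, with the eigenoperator argument of \cite{BF}, because we need the normalization and part (iii).

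\begin{proof}
\emph{Step 1: bounded lattices.} Replacing $z_\pm$ by $z_\pm/q$ changes neither $\Om$ nor $V$. It multiplies $g_u$ by $(-z_\pm/q)^Ne_N(u)$. Since $V(qx)=q^Nt^{N(N-1)}V(x)$, the new $h_{\mu+(1^N)}$ is $(z_\pm/q)^{2N}$ times the old $h_\mu$. So (i), (ii) and (iv) are unaffected, as is proportionality of $g_{1/y}$ and $f_y$. For $ab\ne0$ we may thus assume $a=q/z_-$ and $b=q/z_+$. Then for small $u$
\[
g_u(x)=(z_-u,z_+u)_\infty\F(x;u)=\sum_{\la\in\Lambda^+}U_\la(x)p_\la(u),
\]
where $U_\la=(\beta_\la/\beta_0)p_\la+{}$terms of lower degree. The $U_\la$ span the symmetric polynomials. These are dense in $\ell^2(W)$ because $\Om_{a,b}$ is bounded.

The operator $\partial_r^*=(ax,bx)_\infty^{-1}\bar\partial_r(ax,bx)_\infty$ preserves symmetric polynomials, since it maps them to Laurent polynomials that are smooth at $0$. By Lemma \ref{lem:parts}, applied with a cutoff outside a large cube, it is the adjoint of $\partial_r$ on polynomials. For $r=1$,
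\[
\partial^*=\bar\partial+(z_-^{-1}+z_+^{-1})\bar D-(z_-z_+)^{-1}\bar D^{(1)}.
\]
Lemma \ref{lem:dict} and $[\bar\partial,e_1]=(1-q^{-1})\bar D$ now give
\[
\partial g_u=e_1(u)g_u,\qquad \partial^*g_u=\frac q{z_-z_+}\,\bar\partial_ug_u,\qquad
[\partial,\partial^*]g_u=\frac{q-1}{z_-z_+}\,\bar D_ug_u,
\]
where the subscript indicates the action in $u$. So $U_\la$ is an eigenfunction of the symmetric operator $[\partial,\partial^*]$, with eigenvalue proportional to $e_1(1/\xi(\la))$. These eigenvalues are distinct if $t$ is transcendental over $\mathbb Q(q)$. Hence the $U_\la$ are orthogonal for such $t$, and by \eqref{eq:Vsize} and dominated convergence for all $t$. The identity $\langle\partial U_\la,U_{\la-\eps_i}\rangle=\langle U_\la,\partial^*U_{\la-\eps_i}\rangle$ becomes
\[
\|U_{\la-\eps_i}\|^2=\frac q{z_-z_+}\Big(1-\frac1{\xi_i(\la)}\Big)\|U_\la\|^2,
\qquad\text{so}\qquad \|U_\la\|^2=\frac{\|1\|^2}{\beta_0Z}\,\beta_\la h_\la .
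\]
In particular $g_u(x)$ is entire in $u$, and $J_\la=U_\la$.

Let $p_\la(\partial^*)$ be obtained from $p_\la$ by replacing $e_r$ by $\partial_r^*$. Since $\langle g_u,p_\la(\partial^*)1\rangle=p_\la(u)\|1\|^2$, we have $p_\la(\partial^*)1=\|1\|^2U_\la/\|U_\la\|^2$. On $\Om_{a,b}$ the function $f_y$ has finite support, and $\partial_rf_y=e_r(1/y)f_y$ by Lemma \ref{lem:conj}. So \eqref{eq:balance} gives $\langle f_y,p_\la(\partial^*)1\rangle=p_\la(1/y)\langle f_y,1\rangle$. Expanding $f_y$ in the $U_\la$ we obtain
\begin{equation}\label{eq:fy}
f_y=\frac{\langle f_y,1\rangle}{\|1\|^2}\,g_{1/y}.
\end{equation}
If $y$ is a corner, then $f_y=1_y$ on $\Om_{a,b}$, so $W(y)g_{1/y}(y)=\|1\|^2$. For $y=z_+t^\de$ we have $g_u(y)=(z_-u)_\infty$ by \eqref{eq:Euler}, and therefore $\|1\|^2=\beta_0Z$. This proves (i) and (ii) for $ab\neq0$.

\emph{Step 2: proof of (i) for $a=0$.} Approximate $a$ by $a'=q^m/z_-$, with $m\to\infty$. Put $b'=b$ if $b\ne0$, and $b'=q^m/z_+$ if $b=0$. Primes refer to these parameters. Every $x\in\Om_{a,b}$ lies in $\Om_{a',b'}$ for large $m$. The ratio $g_u/g'_u$ is holomorphic on $(\C^*)^N$, is independent of $x$, and tends to $1$. So $g_u(x)$ is holomorphic in $u$. By \eqref{eq:growth} on regular tori and the maximum principle,
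\begin{equation}\label{eq:gbound}
|g_u(x)|\le C(1+\|x\|)^K/E(x),\qquad x\in\Om_{a,b},
\end{equation}
locally uniformly in $u\in(\C^*)^N$. Moreover $0\le W'\le CW$ and $W'\to W$. Dominated convergence in
\[
\sum_xg'_u(x)g'_v(x)W'(x)=\sum_\mu h_\mu\,\big(a'b'z_-z_+\xi(\mu)/q\big)_\infty\,p_\mu(u)p_\mu(v)
\]
gives $\sum_xg_ug_vW=\sum_\mu h_\mu p_\mu(u)p_\mu(v)$. Taking coefficients proves (i).

\emph{Step 3: proof of (iii).} By \eqref{eq:fy} on arbitrarily large bounded lattices, $g_{1/y}$ is a multiple of $f_y$. The number $\Gamma(y):=W(y)g_{1/y}(y)$ does not depend on $a$ and $b$, and it equals $\beta_0Z$ at the corners. For $a=b=0$, Lemma \ref{lem:dict} gives
\[
Dg_u=z_-z_+\sum_ju_j^2A_j(u)\,g_{T_ju}.
\]
Put $u=1/y$ and evaluate at $y'=T_i^{-1}y\in\Om$. We have $A_j(1/y)=t^{N-1}\bar A_j(y)$, and because of the supports only one term survives on each side. With \eqref{eq:balance} the result is
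\[
\Gamma(y)=qt^{N-1}z_-z_+y_i^{-2}\,\Gamma(y').
\]
The expression in (iii) satisfies the same recurrence and equals $\beta_0Z$ at each corner. Every point is connected to a corner by such steps, so (iii) follows.

\emph{Step 4: completeness for $a=b=0$.} By \eqref{eq:Dadj} the $D_r$ are commuting bounded normal operators. Regard their joint spectral measure as a measure on unordered $N$-tuples $\eta$, with $D_r$ corresponding to $e_r(\eta)$. For $z\in\C^*$ let $H_z$ be the set of tuples containing $z$. A tuple lies in at most $N$ of these sets. The Hilbert space is separable, so only countably many $H_z$ have nonzero spectral projection.

Conjugation by the unitary operator $|e_N(x)|^{i\alpha}$, $\alpha\in\R$, multiplies $D_r$ by $q^{-ir\alpha}$. So the projections for all $z$ on a circle centered at $0$ are unitarily equivalent, and hence they all vanish. Therefore the normal operator $(qY)_\infty$ is injective and has dense range. By (iii) the $g_{1/y}$ span a dense subspace, and then so do the $J_\mu$.

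\emph{Step 5: completeness and (iv) for $a=0\ne b$.} Assume $b=q/z_+$, fix $x$, and use the approximation of Step 2:
\[
g'_u(x)=\Big((z_-u)_\infty\prod_j(q/z_-u_j;q)_{m-1}\Big)\cdot(z_+u)_\infty\F(x;u).
\]
Consider the regular tori $|u_j|=rq^{-\nu_j}$, with $r$ fixed and $\nu\in\Z^N$. There the first factor is at most $C^{1+\|\nu\|}q^{-\|\nu\|^2/2}$, uniformly in $m\le\infty$. The second is at most $C^{1+\|\nu\|}$, by \eqref{eq:growth} with $x$ and $u$ interchanged. By Cauchy's estimate the coefficient of $u^\nu$ is at most $C^{1+\|\nu\|}q^{\|\nu\|^2/2}$. Then \eqref{eq:coef} gives the bound (iv) for $J_\mu(x)$, and for $J'_\mu(x)$ uniformly in $m$. Completeness on the bounded lattice says that
\[
\sum_{\mu_N\geq 1-m}\frac{J'_\mu(x)^2}{h_\mu\,(q^m\xi(\mu))_\infty}=\frac1{W'(x)} .
\]
Here $(q^m\xi(\mu))_\infty\ge\beta_0$, so the terms are dominated by $C^{1+\|\mu\|}q^{\|\mu\|^2/2}$. In the limit we get $\sum_\mu J_\mu(x)^2/h_\mu=1/W(x)$. This is Parseval's identity for $1_x$, and (ii) follows.
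\end{proof}

\section{Orthogonality relations for the functions $Q_\ga$}\label{sec:main}
From now on $a=0$. The symbols $W$, $g_u$, $J_\mu$ refer to $\Om_b$, so $g_u=\te(z_-u)\Pi(u)\F(\,\cdot\,;u)$. Hats denote the same objects for $(z_-,z_+,a,b)=(\zeta,1,0,q)$. They live on $\mathcal S$:
\[
\widehat W(\ga)=(q\ga)_\infty\widehat V(\ga),\qquad
\widehat g_v(\ga)=\te(\zeta v)(v)_\infty\F(\ga;v)=\sum_\mu\widehat J_\mu(\ga)p_\mu(v).
\]
A dagger means that $c$ and $d$ are interchanged. We write $(f,h)_w=\sum_{\Om_b}fh\,wV$.

\subsection{The second-order $q$-difference operator}\label{ssec:L}
Extend $w$ by zero to $\Om$. Then
\begin{equation}\label{eq:Pearson}
(1-bx_i)\,w(T_ix)=(1-cx_i)(1-dx_i)\,w(x),\qquad x,\,T_ix\in\Om .
\end{equation}
Let $X$ be the set of all coordinates of points of $\Om_b$. By \eqref{eq:Pearson}, our assumption on $w$ is equivalent to $(1-cx)(1-dx)>0$ for all $x\in X$. Hence $cd>0$ and $1/c,1/d\notin X$, and either $d=\bar c\notin\R$ or $c,d\in\R$. If $b=0$, then also $q<|c/d|<1/q$. The condition $1/c,1/d\notin X$ implies that $\te(cz_-t^\de,dz_-t^\de)$ and $\Pi(c\ga)\Pi(d\ga)$, $\ga\in\mathcal S$, are nonzero.

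We define
\[
L=\sum_iA_i\Big(1-\frac1{cx_i}\Big)\Big(1-\frac1{dx_i}\Big)(T_i-1)+\sum_i\bar A_i\,\frac{q-bx_i}{cdx_i^2}\,(T_i^{-1}-1).
\]
This operator acts on functions on $\Om_b$. By \eqref{eq:Delta},
\begin{equation}\label{eq:L}
L+e_1(t^\de)=D+\frac1{cd}\big((c+d)\partial+b\bar\partial+\Delta\big).
\end{equation}
Let $\mathcal D$ be the space of restrictions to $\Om_b$ of tempered functions.

\begin{lemma}\label{lem:sym}
The space $\mathcal D$ is dense in $\mathcal H$ and invariant under $L$, and $(L,\mathcal D)$ is symmetric.
\end{lemma}
\begin{proof}
Away from its poles, $w=O\big((1+\|x\|)^K/E(x)\big)$. After a cutoff around the poles, $w$ is therefore the restriction of a Schwartz function. So $\mathcal D\subset\mathcal H$. The space $\mathcal D$ contains the finitely supported functions, and it is invariant by \eqref{eq:L}. By \eqref{eq:L} and Lemma \ref{lem:parts} we have $(Lf,wh)=(f,L^{\mathsf T}(wh))$ for tempered $f$ and $h$, where $L^{\mathsf T}$ is the formal transpose with respect to $V$. Finally, $L^{\mathsf T}(wh)=wLh$ by \eqref{eq:balance} and \eqref{eq:Pearson}, and $L$ has real coefficients.
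\end{proof}

By \eqref{eq:lower} and \eqref{eq:L}, $L$ is triangular on the $P_\la$, $\la\in\Lambda^+$, with respect to inclusion of partitions. Since $e_1(\xi(\nu))>e_1(\xi(\la))$ for $\nu\subsetneq\la$, there is a unique eigenfunction
\[
M_\la=P_\la+\sum_{\nu\subsetneq\la}m_{\la\nu}P_\nu ,
\]
and its eigenvalue is $e_1(\xi(\la))-e_1(t^\de)$. For $b=0$, comparison of \eqref{eq:L} with the eigenoperator of \cite[\S3.2]{BF}, with $(q,t)$ inverted, shows that $M_\la(x)=c^{-|\la|}V^{(c/d)}_\la(cx;q,t)$. This is the Al-Salam--Carlitz II polynomial.

\subsection{Eigenfunctions}
For $\ga\in\mathcal S$ and $x\in\Om_b$ we define
\begin{equation}\label{eq:Q}
\begin{gathered}
Q_\ga(x)=\kappa_\ga\,(dx)_\infty F_\ga(x),\qquad
F_\ga(x)=\sum_{\mu\in\Lambda}\frac{\widehat J_{\mu^*}(\ga)\,J_\mu(x)}{c^{|\mu|}\,h_\mu},\\
\kappa_\ga=\frac{\beta_0Z\,\Pi(c\ga)}{\te(dz_-t^\de)\,\Pi(ct^\de)\Pi(dt^\de)} .
\end{gathered}
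\end{equation}

\begin{lemma}\label{lem:conv}
The series for $F_\ga$ converges in $\ell^2(W)$, and
\begin{equation}\label{eq:pair}
\sum_xF_\ga(x)g_u(x)W(x)=\widehat g_{c/u}(\ga).
\end{equation}
The value $F_\ga(x)$ is continuous in $t,b,c,d$ as long as $cd>0$, and holomorphic in $c\in\C^*$ for fixed $cd$. Furthermore, $Q_\ga\in\mathcal D$, and $(cx)_\infty g_u\in\mathcal D$ for $u$ on a regular torus.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:Bessel}(iv), the coefficient $a_\mu$ of $J_\mu$ in \eqref{eq:Q} satisfies $|a_\mu|\le C^{1+\|\mu\|}$. We have $\|J_\mu\|^2=h_\mu$, so in particular $J_\mu(x)^2\le h_\mu/W(x)$. This gives convergence in norm, and pointwise convergence that is locally uniform in the parameters. The statements on continuity and holomorphy follow, including the limit $b\to0$. Equation \eqref{eq:pair} follows from $p_{\mu^*}(c/u)=c^{-|\mu|}p_\mu(u)$.

Let $\mathcal K$ be the union of the $2^N$ tori $|u_j|=R^{\pm1}$, with $R$ large and such that they are regular. By \eqref{eq:coef} and Cauchy's estimate, the functional $g\mapsto\sum a_\mu[p_\mu]g$ is bounded by $C\max_{\mathcal K}|g|$. By the Hahn--Banach and Riesz theorems there is a complex measure $m$ with $F_\ga(x)=\int_{\mathcal K}g_u(x)\,dm(u)$.

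Choose a smooth function $\eta$ on $\R$ with bounded derivatives, equal to $1$ on $X$, that vanishes when $|x|$ is within a fixed relative distance of $R^{\pm1}q^{-\N}$. By \eqref{eq:growth} and Cauchy's estimate, $(dx)_\infty\F(x;u)\prod_i\eta(x_i)$ is tempered, uniformly for $u\in\mathcal K$. Hence $Q_\ga\in\mathcal D$. A similar cutoff works for $(cx)_\infty g_u$.
\end{proof}

\begin{prop}\label{prop:eig}
We have $LQ_\ga=\big(e_1(\ga)-e_1(t^\de)\big)Q_\ga$.
\end{prop}
\begin{proof}
Put $L'=L+e_1(t^\de)$. Comparing the coefficients of $T_i$, $T_i^{-1}$ and $1$ gives
\[
(cx)_\infty^{-1}\,L'\,(cx)_\infty=\frac1{cd}\Big(\Delta+d\,\partial+(b+c)\bar\partial+\frac{bc}q\bar D\Big).
\]
By Lemma \ref{lem:dict} this acts on $\F$ as the operator
\[
\frac{e_1(u)}c+\frac1{qcd}\sum_i(u_i-b)(u_i-c)\bar A_i(u)T_i^{-1}
\]
in $u$. The shift $T_i^{-1}$ multiplies $\te(z_-u)\Pi(u)$ by $z_-z_+u_i(u_i-b)/q^2$. In the variable $v=c/u$ we have $\bar A_i(u)=t^{1-N}A_i(v)$. Hence $L'$ acts on $(cx)_\infty g_{c/v}$ as the operator
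\[
e_{-1}(v)+\zeta\sum_i(1-v_i)A_i(v)T_i=\te(\zeta v)(v)_\infty\circ\partial\circ\big(\te(\zeta v)(v)_\infty\big)^{-1}
\]
in $v$. By Lemma \ref{lem:dict} this operator multiplies $\widehat g_v(\ga)$ by $e_1(\ga)$.

Now $(Q_\ga,(cx)_\infty g_{c/v})_w=\kappa_\ga\widehat g_v(\ga)$ by \eqref{eq:pair}. So by Lemma \ref{lem:sym} the function $f=(L'-e_1(\ga))Q_\ga\in\mathcal D$ satisfies $(f,(cx)_\infty g_u)_w=0$ for a dense set of $u$. This says that $f/(dx)_\infty\in\ell^2(W)$ is orthogonal to all $g_u$. Theorem \ref{thm:Bessel}(ii) gives $f=0$.
\end{proof}

\subsection{Orthogonality relations}
We first prove a biorthogonality relation, and then show that the two families in it coincide.

\begin{prop}\label{prop:bi}
We have
\[
(Q_\ga,Q^\dag_{\ga'})_w=\de_{\ga\ga'}\,\frac{\kappa_\ga\kappa_\ga^\dag\,\widehat Z}{Z\,\widehat W(\ga)}=\de_{\ga\ga'}\,B\,\frac{\omega(t^\de)}{\omega(\ga)} .
\]
If $d=\bar c\notin\R$, then the $Q_\ga$ form an orthogonal basis for $\mathcal H$.
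\end{prop}
\begin{proof}
We have $\sigma_{\mu^*}=(qt^{1-N})^{|\mu|}\sigma_\mu$, so the definition of $\zeta$ gives
\[
\widehat h_{\mu^*}=\frac{\widehat Z}Z\,(cd)^{|\mu|}h_\mu .
\]
By orthogonality of the $J_\mu$ and completeness of the $\widehat J_\mu$,
\[
\sum_xF_\ga F^\dag_{\ga'}W=\frac{\widehat Z}Z\sum_\mu\frac{\widehat J_{\mu}(\ga)\widehat J_{\mu}(\ga')}{\widehat h_{\mu}}=\de_{\ga\ga'}\,\frac{\widehat Z}{Z\,\widehat W(\ga)} .
\]
This is the first equality. The second follows from $\widehat Z=\widehat V(t^\de)\,\te(cdz_-z_+t^{N-1}t^\de)$.

Let $d=\bar c$. Up to a positive factor depending on $\ga$, the coefficients of $F_\ga$ in the orthonormal basis $h_\mu^{-1/2}J_\mu$ are
\[
(|c|/c)^{|\mu|}\,\widehat J_{\mu^*}(\ga)\,\big(\widehat W(\ga)/\widehat h_{\mu^*}\big)^{1/2}.
\]
They form a unitary matrix by Theorem \ref{thm:Bessel}. Multiplication by $(dx)_\infty$ is unitary from $\ell^2(W)$ onto $\mathcal H$, and the last statement follows.
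\end{proof}

Up to the order of the coordinates, the points of $\mathcal S$ with all $\ga_i>0$ are the $\xi(\la)$, $\la\in\Lambda^+$.

\begin{prop}\label{prop:symm}
We have $Q^\dag_\ga=Q_\ga$ for all $\ga\in\mathcal S$. For $\la\in\Lambda^+$ and $\xi=\xi(\la)$,
\[
M_\la=P_\la(z_+t^\de)\prod_i(b/c\xi_i,\,b/d\xi_i;q)_{\la_i}\ Q_{\xi}.
\]
\end{prop}
\begin{proof}
It suffices to treat $b\ne0$ and $d=\bar c\notin\R$, with $t$ and $\zeta$ algebraically independent over $\mathbb Q(q)$. Indeed, by Lemma \ref{lem:conv} the last condition is removed by continuity, the second by analytic continuation in $c$ with $cd$ fixed, and the first by letting $b\to0$.

Under these assumptions $e_1$ is injective on $\mathcal S$. By Lemma \ref{lem:sym} and Propositions \ref{prop:eig} and \ref{prop:bi}, every eigenfunction in $\mathcal D$ with eigenvalue $e_1(\ga)-e_1(t^\de)$ is a multiple of $Q_\ga$. This applies to $Q_\ga^\dag$, and to $M_\la$ when $\ga=\xi(\la)$.

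Write $r=q/b=z_+q^{-n}$ and $y=rt^\de$. Then $f_y=1_y$ on $\Om_b$. So \eqref{eq:pair}, Theorem \ref{thm:Bessel}(iii) and \eqref{eq:Euler} give
\[
\Gamma(y)F_\ga(y)=\widehat g_{cy}(\ga)=\te(\zeta cy)\,\frac{(crt^\de)_\infty}{(cr\ga)_\infty}.
\]
Take $s=d$ in the formula for $\Gamma$, and note that $\te(dz_-z_+t^{N-1}/y)=\te(\zeta cy)$. Since $\Pi(u)$ is a constant times $e_N(u)^{-n}(ru)_\infty$, we obtain
\[
Q_\ga(y)=\big(e_N(t^\de)/e_N(\ga)\big)^n .
\]
This is nonzero and symmetric in $c$ and $d$. Hence $Q_\ga^\dag=Q_\ga$ and $Q_{t^\de}=1$.

It remains to find the constant relating $M_\la$ and $Q_\xi$. Expand $f=(cx)_\infty\F(x;c\xi)$ in the basis $(Q_\ga)$. By \eqref{eq:pair} the coefficient of $Q_\ga$ is
\[
\frac{\kappa_\ga\,\widehat g_{1/\xi}(\ga)}{\te(cz_-\xi)\,\Pi(c\xi)\,(Q_\ga,Q_\ga)_w}.
\]
By Theorem \ref{thm:Bessel}(iii) it vanishes unless $\ga=\xi(\nu)$ with $\nu\subset\la$. Taking $s=dz_+$ shows that $\widehat\Gamma(\xi)$ is a constant times $\te(dz_+\xi,cz_-\xi)$. So the coefficient of $Q_\xi$ is $(b/c\xi,b/d\xi)_\infty/\te(cz_+\xi)$ times a constant independent of $\la$. It is $1$ for $\la=0$, and therefore equals
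\[
(-cz_+)^{|\la|}\sigma_\la\prod_i(b/c\xi_i,\,b/d\xi_i;q)_{\la_i}.
\]
Evaluate the expansion at $x=\alpha t^\de$, $\alpha\in z_-q^\Z$. By \eqref{eq:Euler}, $f(\alpha t^\de)=\prod_i(c\alpha t^{N-i};q)_{\la_i}$ is a polynomial in $\alpha$ with leading term $(-c\alpha)^{|\la|}\sigma_\la$. Comparing the coefficients of $\alpha^{|\la|}$ gives the result.
\end{proof}

\subsection{Spectral decomposition}
What is left is completeness for real $c$ and $d$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $Q_\ga$ are real. This is clear for real $c,d$, and for $d=\bar c$ we have $\overline{Q_\ga}=Q_\ga^\dag=Q_\ga$. Propositions \ref{prop:bi} and \ref{prop:symm} give the orthogonality relations, part (iii), and completeness for $d=\bar c\notin\R$.

Fix $u\in(\C^*)^N$ and the product $cd$. For $d=\bar c\notin\R$, the bilinear Parseval identity for $(cx)_\infty g_u$ and $(cx)_\infty g_{\bar u}$ reads
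\begin{equation}\label{eq:Pars}
\sum_{x\in\Om_b}|g_u(x)|^2\frac{(cx)_\infty}{(dx)_\infty}W(x)
=\frac{Z\,\te(cz_-t^\de)}{\widehat Z\,\te(dz_-t^\de)}\sum_{\ga\in\mathcal S}\frac{\Pi(c\ga)}{\Pi(d\ga)}\,\widehat g_{c/u}(\ga)\,\widehat g_{c/\bar u}(\ga)\,\widehat W(\ga).
\end{equation}
Let $\mathcal U$ be the set of $c\in\C^*$ with $1/c,1/d\notin X$ and, if $b=0$, with $|d/c|<1/q$. It is open and connected, and it contains all $c$ for which $w$ is positive.

Both sums converge locally uniformly on $\mathcal U$. Indeed, by \eqref{eq:gbound} and \eqref{eq:Vsize}, $|g_u|^2W$ is at most $|e_N(x)|$ times a rapidly decreasing function, and the same holds on $\mathcal S$. The quotient $(cx)_\infty/(dx)_\infty$ is polynomially bounded, and so is $\Pi(c\ga)/\Pi(d\ga)$ if $b\ne0$. If $b=0$, the latter quotient is multiplied by $d/c$ when one $\ga_i$ is multiplied by $q$. It is thus $O(|e_N(\ga)|^\alpha)$ with $q^\alpha=|d/c|$, and $\alpha>-1$. Hence \eqref{eq:Pars} holds on all of $\mathcal U$.

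Now let $c,d$ be real. By Proposition \ref{prop:symm} we may assume $|c|\le|d|$. Then \eqref{eq:Pars} says that Bessel's inequality for $(cx)_\infty g_u$ is an equality, so this function lies in the closed span of the $Q_\ga$. On $\Om_b$ we have $|(cx)_\infty|\le E(dx)\le C|(dx)_\infty|$. So multiplication by $(cx)_\infty$ is bounded from $\ell^2(W)$ to $\mathcal H$, and its range contains the finitely supported functions. The $g_u$ span a dense subspace of $\ell^2(W)$, hence the $Q_\ga$ span a dense subspace of $\mathcal H$. This proves (i).

A symmetric operator with an orthogonal basis of eigenvectors is essentially self-adjoint. So (ii) follows from Lemmas \ref{lem:sym} and \ref{lem:conv} and Proposition \ref{prop:eig}.
\end{proof}

\section{A series for the Al-Salam--Carlitz functions}
For $b=0$ the $q$-Bessel functions can be eliminated from \eqref{eq:Q}. The resulting formula is the same in all sectors of $\Om$ and $\mathcal S$.

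\begin{prop}\label{prop:series}
Let $b=0$. For $x\in\Om$ and $\ga\in\mathcal S$,
\[
Q_\ga(x)=\frac{\te(cz_+\ga)}{\te(cz_+t^\de)}\,(dx)_\infty\,\frac1{(\bar Y)_\infty}\left[\frac{(cx)_\infty\,\F(cx;\ga)}{\te(dx)}\right].
\]
The sum over the homogeneous components of $1/(\bar Y)_\infty$ converges absolutely. Any singularity of $u\mapsto(u)_\infty\F(u;\ga)$ at $u=cx$ is removable.
\end{prop}
\begin{proof}
The last statement holds because $\widehat g_u(\ga)$ is holomorphic and $\te(\zeta cx)\neq0$. Put $u=1/x$ in \eqref{eq:pair}. By Theorem \ref{thm:Bessel}(iii) with $s=d$, and \eqref{eq:Dadj},
\[
\big((\bar Y)_\infty F_\ga\big)(x)=\frac{\widehat g_{cx}(\ga)}{\Gamma(x)}=\frac{\te(dz_-t^\de,dz_+t^\de)}{\beta_0Z}\cdot\frac{(cx)_\infty\F(cx;\ga)}{\te(dx)} .
\]
The components of degree $l$ of $(\bar Y)_\infty^{\pm1}$ have norm at most $C^{1+l}$ on bounded functions. At $x$ they involve only the points $(q^{-m_i}x_i)_i$ with $m\in\N^N$ and $|m|=l$. Since $(dx)_\infty F_\ga\in\mathcal D$, the values of $F_\ga$ at these points decay faster than any exponential in $l$. We may therefore apply $1/(\bar Y)_\infty$ to both sides and rearrange the double series.
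\end{proof}

\begin{remark}
For $N=1$ we have $\F(x;u)=1/(xu;q)_\infty$ and $1/(\bar Y)_\infty=\sum_lT^{-l}/(q;q)_l$. Proposition \ref{prop:series} then reads
\[
Q_\ga(x)=\frac{\te(cz_+\ga;q)}{\te(cz_+;q)}\,\frac{(cx;q)_\infty}{(q/dx,c\ga x;q)_\infty}\;
{}_1\varphi_1\!\left(\genfrac{}{}{0pt}{}{q/cx}{q/c\ga x};q,\frac q{d\ga x}\right).
\]
At $\ga=q^n$ and $\ga=q^{n+1}/cdz_-z_+$ these are multiples of the functions $P_n$ and $Q_n$ of \cite{Gr}, and Theorem \ref{thm:main}(i) gives the norms found there.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ask} R.~Askey, \emph{A $q$-extension of Cauchy's form of the beta integral}, Quart. J. Math. Oxford 32 (1981).
\bibitem{BF} T.H.~Baker, P.J.~Forrester, \emph{Multivariable Al-Salam \& Carlitz polynomials associated with the type $A$ $q$-Dunkl kernel}, Math. Nachr. 212 (2000); arXiv:q-alg/9706006.
\bibitem{CKK} N.~Ciccoli, E.~Koelink, T.H.~Koornwinder, \emph{$q$-Laguerre polynomials and big $q$-Bessel functions and their orthogonality relations}, Methods Appl. Anal. 6 (1999).
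\bibitem{vDE} J.F.~van Diejen, E.~Emsiz, \emph{Spectrum and eigenfunctions of the lattice hyperbolic Ruijsenaars--Schneider system with exponential Morse term}, arXiv:1508.03829.
\bibitem{GM} A.~Garsia, A.~Mellit, \emph{Five-term relation and Macdonald polynomials}, J. Combin. Theory Ser. A 163 (2019).
\bibitem{Gr} W.~Groenevelt, \emph{Orthogonality relations for Al-Salam--Carlitz polynomials of type II}, arXiv:1309.7569.
\bibitem{GK} W.~Groenevelt, E.~Koelink, \emph{The indeterminate moment problem for the $q$-Meixner polynomials}, J. Approx. Theory 163 (2011); arXiv:0911.0205.
\bibitem{IF} M.~Ito, P.J.~Forrester, \emph{A bilateral extension of the $q$-Selberg integral}, arXiv:1309.0001.
\bibitem{Kn} F.~Knop, \emph{Symmetric and non-symmetric quantum Capelli polynomials}, Comment. Math. Helv. 72 (1997).
\bibitem{KS} T.H.~Koornwinder, R.F.~Swarttouw, \emph{On $q$-analogues of the Fourier and Hankel transforms}, Trans. Amer. Math. Soc. 333 (1992).
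\bibitem{Mac} I.G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Ol} G.~Olshanski, \emph{Macdonald-level extension of beta ensembles and large-$N$ limit transition}, arXiv:2007.06264.
\bibitem{St} J.V.~Stokman, \emph{On $BC$ type basic hypergeometric orthogonal polynomials}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{TV} V.~Tarasov, A.~Varchenko, \emph{Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups}, Ast\'erisque 246 (1997).
\end{thebibliography}

\end{document}
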